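\documentclass{IEEEtran}
\usepackage{amsmath,amsthm}
\usepackage{cite}

\newcommand{\R}{\hat R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Construction of Perfect Quaternion Sequences and Williamson Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bright, Kotsireas, and Ganesh that symmetric perfect sequences and palindromic odd perfect sequences over the quaternion group $Q_8$ exist in every length $2^t$. The proof uses one quaternion polynomial whose modulus is constant on the complex unit circle because it is a product of factors $1+jz^m$. Four twisted copies of its coefficients, together with their mirror image, fill the odd positions of a perfect sequence, and induction fills the even positions. We also recover array orthogonality and the passage from Williamson sequences of odd length $n$ to those of length $2^tn$.
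\end{abstract}

\section{Introduction}

A sequence is \emph{perfect} when it is orthogonal to each of its nontrivial cyclic shifts. The classical examples of Heimiller~\cite{heimiller} and of Frank and Zadoff~\cite{frank} have length $n^2$ and use the $n$th roots of unity, and Mow~\cite{mow} conjectured that this alphabet allows nothing longer. Quaternion alphabets, introduced to the subject by Kuznetsov~\cite{kuznetsov}, behave differently. Barrera Acevedo and Hall~\cite{hall} found perfect sequences of unbounded length over $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$.

Bright, Kotsireas, and Ganesh~\cite{bkg} proved that every length $2^t$ admits a symmetric perfect $Q_8$-sequence and a palindromic odd perfect $Q_8$-sequence. From length $16$ onward the perfect sequences can be read off four-column matrices with array orthogonality, which refutes Blake's conjectured bound of $64$ for such constructions~\cite{blakethesis}. Their symmetry has a consequence in design theory: Williamson sequences of odd length $n$ give Williamson sequences of length $2^tn$ for all $t$. This had been known for $t=1$ by Williamson~\cite{williamson}, for $t\leq4$ by Turyn~\cite{turyn}, and for $t\leq6$ by Barrera Acevedo and Dietrich~\cite{bad19}. Blake~\cite{blake26} recently gave a more direct construction in the lengths $2^t$. His perfect sequences are not symmetric, so they do not yield Williamson sequences, and he asks for a symmetric variant.

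This paper gives a self-contained proof of all of these existence results. A symmetric quaternion sequence is perfect exactly when its polynomial has constant modulus at the appropriate complex roots of unity (Section~\ref{sec:prelim}). Since the quaternion modulus is multiplicative, polynomials of constant modulus are easy to write down, and a single evaluation then proves that our sequences are perfect (Section~\ref{sec:perfect}). The odd perfect sequences are subsequences of the perfect ones (Section~\ref{sec:odd}), and the Williamson sequences come from an entrywise product (Section~\ref{sec:williamson}). Section~\ref{sec:previous} compares the argument with \cite{bkg} and \cite{blake26} and records what it shares with them.

\section{Preliminaries}\label{sec:prelim}

We first fix terminology and then prove the criterion for perfection that is used throughout.

\subsection{Quaternions and polynomials}

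The complex numbers are identified with the quaternions $a+bi$, and $q^*$ denotes the conjugate of $q$. For quaternions $p,q$ and complex numbers $\alpha,\beta$ we have
\[ |pq|=|p|\,|q|,\qquad j\alpha^*=\alpha j,\qquad |\alpha+j\beta|^2=|\alpha|^2+|\beta|^2 . \]
The \emph{polynomial} of a quaternion sequence $A=[a_0,\dots,a_{n-1}]$ is
\[ A(z)=\sum_{r=0}^{n-1}a_rz^r , \]
where $z$ is always complex and its powers stand to the right of the coefficients. We write $\tilde A$ for the reversal of $A$ and $[A;B]$ for concatenation. Multiplication of a sequence by a quaternion is entrywise. In examples, \verb|+| and \verb|-| stand for $\pm1$ and capital letters stand for $-i$, $-j$, $-k$.

\subsection{Perfect sequences and array orthogonality}

Indices are read modulo the length unless stated otherwise. For sequences of length $n$ put
\[ R_{A,B}(\tau)=\sum_{r=0}^{n-1}a_rb_{r+\tau}^*,\qquad R_A=R_{A,A}. \]
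The function $\R_A$ is defined by the same sum as $R_A$, but with $A$ continued by the rule $a_{r+n}=-a_r$. We call $A$ \emph{perfect} if $R_A(\tau)=0$ for $1\leq\tau<n$, and \emph{odd perfect} if $\R_A(\tau)=0$ for $1\leq\tau<n$. It is \emph{symmetric} if $a_{-r}=a_r$ for all $r$, and \emph{palindromic} if $\tilde A=A$.

Several sequences of length $n$ are \emph{periodic complementary} if the sum of their autocorrelations $R_A(\tau)$ vanishes for $1\leq\tau<n$. An $n\times m$ matrix with $m\mid n$ has \emph{array orthogonality} if its columns are periodic complementary and $R_{A,B}$ vanishes identically for any two different columns $A,B$.

\subsection{Williamson sequences and a criterion for perfection}

Four symmetric, periodic complementary $\{\pm1\}$-sequences are called \emph{Williamson sequences}. Any quaternion sequence can be written as $S=A+iB+jC+kD$ with real sequences $A,B,C,D$, which we call its \emph{components}. The next lemma combines the symmetric case of the Barrera Acevedo--Dietrich correspondence~\cite{bad18,bad19} with the usual Fourier test for complementarity.

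\begin{lemma}\label{lem:test}
Let $S=A+iB+jC+kD$ be symmetric of length $N$. Then $R_S=R_A+R_B+R_C+R_D$, and
\begin{equation}\label{eq:test}
|S(z)|^2=\sum_{\tau=0}^{N-1}R_S(\tau)z^\tau\qquad\text{whenever $z^N=1$.}
\end{equation}
Hence $S$ is perfect if and only if $|S(z)|$ is constant on the $N$th roots of unity, and in that case $|S(z)|^2=R_S(0)$ there.
\end{lemma}

\begin{proof}
By symmetry, replacing $r$ with $-r-\tau$ in the sum defining $R_S(\tau)$ gives $R_S(\tau)=R_S(\tau)^*$. So $R_S$ equals its real part, which is $R_A+R_B+R_C+R_D$. If $z^N=1$, then symmetry also makes $A(z),B(z),C(z),D(z)$ real, and therefore
\[ |S(z)|^2=|A(z)|^2+|B(z)|^2+|C(z)|^2+|D(z)|^2 . \]
Expanding $|A(z)|^2=A(z^{-1})A(z)=\sum_\tau R_A(\tau)z^\tau$, and likewise for $B,C,D$, gives \eqref{eq:test}. The last assertion follows by Fourier inversion.
\end{proof}

In particular, Williamson sequences are precisely the components of the symmetric perfect sequences over the sixteen quaternions $\pm1\pm i\pm j\pm k$.

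\section{Perfect quaternion sequences}\label{sec:perfect}

Call a sequence $X$ of length $n$ \emph{flat} if $|X(z)|^2=n$ for every complex $z$ with $|z|=1$.

\begin{lemma}\label{lem:flat}
If $X$ is flat then so is $[X;\tilde Xj]$. Consequently there is a flat $Q_8$-sequence of every length $2^t$.
\end{lemma}

\begin{proof}
For $|z|=1$ we have $jz^{-r}=z^rj$, so the polynomial of $[X;\tilde Xj]$ is
\[ X(z)+\sum_{r=0}^{n-1}x_rjz^{2n-1-r}=X(z)\,(1+jz^{2n-1}). \]
The last factor has squared modulus $2$. For the second statement, start from $X=[1]$.
\end{proof}

\begin{example}
The first four flat sequences obtained in this way are \verb|[+]|, \verb|[+j]|, \verb|[+j-j]|, and \verb|[+j-j-J-j]|.
\end{example}

The following theorem is the induction step.

\begin{theorem}\label{thm:step}
Let $X$ be flat of length $n$, and let $P$ be symmetric and perfect of length $4n$ with $R_P(0)=4n$. Put $Y=[X;Xi;-X;-Xi]$. Then the sequence $S$ of length $16n$ given by
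\[ s_{2r}=p_r,\qquad s_{4r+1}=s_{-4r-1}=y_r \]
is symmetric and perfect.
\end{theorem}

\begin{proof}
Symmetry is clear from the definition. Let $z^{16n}=1$ and put $w=z^{4n}\in\{\pm1,\pm i\}$. Summing over the three kinds of index gives
\begin{align*}
S(z)=P(z^2)(1+w^2)&+X(z^4)\,z\sum_{h=0}^3(iw)^h\\
&+X(z^{-4})\,z^{-1}\sum_{h=0}^3(iw^{-1})^h .
\end{align*}
For each value of $w$ only one of these terms survives:
\[ S(z)=\begin{cases}
2P(z^2)&\text{if $w=\pm1$,}\\
4X(z^4)\,z&\text{if $w=-i$,}\\
4X(z^{-4})\,z^{-1}&\text{if $w=i$.}
\end{cases} \]
In the first case $(z^2)^{4n}=1$, so $|P(z^2)|^2=4n$ by Lemma~\ref{lem:test}. In the other two cases $|X(z^{\pm4})|^2=n$. Thus $|S(z)|^2=16n$ in all cases, and $S$ is perfect by Lemma~\ref{lem:test}.
\end{proof}

\begin{theorem}\label{thm:perfect}
For every $t\geq0$ there is a symmetric perfect $Q_8$-sequence of length $2^t$.
\end{theorem}

\begin{proof}
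In the lengths $N=1,2,4,8$ take
\[ [1],\quad[1,j],\quad[1,1,-1,1],\quad[1,1,j,-1,1,-1,j,1]. \]
These are symmetric, and their polynomials are
\begin{gather*}
1,\qquad 1+jz,\qquad(1-z^2)+z(1+z^2),\\
(1+jz^2)(1+z^4)+z(1-z^2)(1-z^4).
\end{gather*}
Each has squared modulus $N$ when $z^N=1$ (in the last two, one summand vanishes), so Lemma~\ref{lem:test} applies. If $X$ and $P$ are $Q_8$-sequences, then $R_P(0)=4n$ holds automatically in Theorem~\ref{thm:step} and $S$ is again a $Q_8$-sequence. Lemma~\ref{lem:flat} and induction therefore give all lengths $2^t\geq16$.
\end{proof}

Since $p_{r+4n}=p_r$ and $y_{r+2n}=-y_r$, every sequence produced by Theorem~\ref{thm:step} satisfies
\begin{equation}\label{eq:half}
s_{r+N/2}=(-1)^rs_r ,
\end{equation}
where $N$ is its length. The starting sequence of length $8$ satisfies \eqref{eq:half} as well. Array orthogonality now follows from an averaging argument that is also used in \cite[Section~3]{blake26}.

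\begin{theorem}\label{thm:array}
Let $S$ be the sequence of length $N=2^t\geq16$ from Theorem~\ref{thm:perfect}. The $(N/4)\times4$ matrix with $(r,a)$ entry $s_{4r+a}$ has array orthogonality.
\end{theorem}

\begin{proof}
Write $N=16n$ and let $M_0,\dots,M_3$ be the columns. They are periodic complementary because $\sum_aR_{M_a}(\tau)=R_S(4\tau)$. Their $r$th entries are
\[ p_{2r},\qquad y_r,\qquad p_{2r+1},\qquad y_{-r-1}. \]
Replacing $r$ with $r+n$ multiplies the entry of $M_a$ on the right by a constant $u_a$. These constants are $1,i,-1,-i$ when $N\geq32$, by \eqref{eq:half} applied to $P$, and $-1,i,1,-i$ when $N=16$. Shifting the index of summation by $hn$ thus gives
\[ R_{M_a,M_b}(\tau)=\sum_{r=0}^{4n-1}s_{4r+a}\,(u_au_b^*)^h\,s_{4(r+\tau)+b}^* . \]
If $a\neq b$ then $u_au_b^*$ is a fourth root of unity other than $1$, and summing over $h=0,1,2,3$ yields $4R_{M_a,M_b}(\tau)=0$.
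\end{proof}

\begin{example}\label{ex:perfect}
The sequences of lengths $16$ and $32$ are
\begin{center}
\verb|[+++I-i+-+-+i-I++]|,\\
\verb|[+++kjj-I+i-JjK+-+-+KjJ-i+I-jjk++]|.
\end{center}
The matrix of the second has columns \verb|[+j+j+j+j]|, \verb|[+jiK-JIk]|, \verb|[+--++--+]|, and \verb|[kIJ-Kij+]|.
\end{example}

\section{Odd perfect sequences}\label{sec:odd}

No further construction is needed for odd perfection. It suffices to take the odd-indexed entries of $S$ that lie nearest to position $0$.

\begin{theorem}\label{thm:odd}
For every $t\geq0$ there is a palindromic odd perfect $Q_8$-sequence of length $2^t$.
\end{theorem}

\begin{proof}
For $t=0$ take $[1]$. Otherwise let $m=2^t$, let $S$ be the sequence of length $4m$ from Theorem~\ref{thm:perfect}, and put
\[ B=[s_{1-m},s_{3-m},\dots,s_{m-3},s_{m-1}]. \]
This is palindromic because $S$ is symmetric. As $m$ is even, \eqref{eq:half} shows that the odd-indexed entries of $S$ form a cyclic shift of $[B;-B]$. They therefore contribute $2\R_B(\tau)$ to $R_S(2\tau)$. By \eqref{eq:half} again, increasing the shift by $2m$ negates this contribution and preserves that of the even-indexed entries. Hence
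\[ 4\R_B(\tau)=R_S(2\tau)-R_S(2\tau+2m), \]
which is zero for $1\leq\tau<m$.
\end{proof}

\begin{example}
The sequences in Example~\ref{ex:perfect} contain the odd perfect sequences \verb|[I++I]| and \verb|[Ijk++kjI]|.
\end{example}

The same argument reaches the other lengths in \cite[Theorem~6]{bkg}, which come from real Golay pairs, and it allows complex pairs too. A \emph{complex Golay pair} of length $g$ consists of $\{\pm1,\pm i\}$-sequences $F,G$ of length $g$ with $|F(z)|^2+|G(z)|^2=2g$ for $|z|=1$.

\begin{corollary}\label{cor:golay}
If there is a complex Golay pair of length $g$, then there is a palindromic odd perfect $Q_8$-sequence of length $8g$.
\end{corollary}

\begin{proof}
The sequence $X=[F;jG]$ has polynomial $F(z)+jG(z)z^g$, so it is flat of length $n=2g$. Apply Theorem~\ref{thm:step} with $P=[2\sqrt n,0,\dots,0]$. The resulting $S$ is symmetric and perfect, satisfies \eqref{eq:half}, and has its odd-indexed entries in $Q_8$. The proof of Theorem~\ref{thm:odd} uses nothing else, and applies with $m=4n$.
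\end{proof}

Complex Golay pairs of lengths $3$, $5$, $11$, and $13$ are known~\cite{chk}, and these give the lengths $24$, $40$, $88$, and $104$.

\section{Constructions for Williamson sequences}\label{sec:williamson}

To pass to Williamson sequences we use L\"uke's product~\cite{luke}, as was done in \cite{bad19,bkg}.

\begin{theorem}\label{thm:williamson}
If Williamson sequences of odd length $n$ exist, then Williamson sequences of length $2^tn$ exist for every $t\geq0$. In particular, they exist in every length $2^t$.
\end{theorem}

\begin{proof}
Let $W$ have the given sequences as its components, and let $S$ be the sequence of length $2^t$ from Theorem~\ref{thm:perfect}. Define $U$ of length $2^tn$ by $u_r=s_rw_r$. It is symmetric, and its entries have the form $\pm1\pm i\pm j\pm k$ because multiplication by an element of $Q_8$ permutes coordinates up to sign. By Lemma~\ref{lem:test}, $W$ is perfect and $R_W$ is real. The Chinese remainder theorem gives
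\[ R_U(\tau)=\sum_{a=0}^{2^t-1}s_aR_W(\tau)s_{a+\tau}^*=R_W(\tau)R_S(\tau), \]
which vanishes unless $2^tn$ divides $\tau$. By Lemma~\ref{lem:test} the components of $U$ are Williamson sequences. For the last statement take $W=[1+i+j+k]$.
\end{proof}

\begin{example}
From $S=[1,j]$ and the Williamson sequences (\verb|+--|, \verb|+--|, \verb|+--|, \verb|+++|) we obtain (\verb|++---+|, \verb|++-+-+|, \verb|+--+--|, \verb|+++-++|).
\end{example}

The proof in \cite{bkg} passes through a general interleaving theorem, \cite[Theorem~3]{bkg}. We have not needed it, but it also follows quickly from Lemma~\ref{lem:test}. Four $\{\pm1\}$-sequences of length $n$ are \emph{nega Williamson} if the sum of their functions $\R(\tau)$ vanishes for $1\leq\tau<n$. A sequence $A$ of even length is \emph{antipalindromic} if $\tilde A=-A$.

\begin{theorem}\label{thm:interleave}
Let $n$ be even. Let $A_1,\dots,A_4$ be Williamson sequences and $B_1,\dots,B_4$ antipalindromic nega Williamson sequences, all of length $n$. Let $U_\ell$ have $[A_\ell;A_\ell]$ in its even positions and $[B_\ell;-B_\ell]$ in its odd positions. Then $U_1,\dots,U_4$ are Williamson sequences of length $4n$.
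\end{theorem}

\begin{proof}
Each $U_\ell$ is symmetric, since $[A_\ell;A_\ell]$ is symmetric and $[B_\ell;-B_\ell]$ is palindromic. Let $z^{4n}=1$ and $\zeta=z^2$. If $\zeta^n=1$, then $U_\ell(z)=2A_\ell(\zeta)$ and $|A_\ell(\zeta)|^2=\sum_{\tau=0}^{n-1}R_{A_\ell}(\tau)\zeta^\tau$. If $\zeta^n=-1$, then $U_\ell(z)=2zB_\ell(\zeta)$ and $|B_\ell(\zeta)|^2=\sum_{\tau=0}^{n-1}\R_{B_\ell}(\tau)\zeta^\tau$. Either way, the sequence $U$ with components $U_\ell$ has $|U(z)|^2=\sum_\ell|U_\ell(z)|^2=16n$, and Lemma~\ref{lem:test} completes the proof.
\end{proof}

\section{Previous Work}\label{sec:previous}

The existence statements in Theorems~\ref{thm:perfect}--\ref{thm:williamson} are due to Bright, Kotsireas, and Ganesh~\cite{bkg}, as is Theorem~\ref{thm:interleave}. So is the idea of quadrupling the length by placing two periods of a perfect sequence in the even positions. To fill the odd positions they start from Golay pairs, build complementary quadruples with a theorem of Tseng and Liu~\cite{tseng}, and shift these into antipalindromic nega Williamson sequences. They then track a sign condition through the Barrera Acevedo--Dietrich correspondence so that the result lies in $Q_8$. Odd perfection and array orthogonality are established by two further computations of block correlations. In our proof the odd positions come from the one identity in Lemma~\ref{lem:flat}, and the last two properties come from the behaviour of $S$ under shifts by $N/2$ and $N/4$.

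The closest construction to ours is Blake's~\cite{blake26}. He fills the odd positions with two sequences continued by right multiplication with $i$ and $-i$, which is the pattern of $Y$ and its mirror image in Theorem~\ref{thm:step}. After his Theorem~4.3 he also notes that four suitably complementary sequences with the twists $1,i,-1,-i$ interleave to a perfect sequence with array orthogonality. His induction runs on \emph{$i$-pairs}, which are pairs whose twisted autocorrelations cancel. It uses an orthogonality lemma, two lifts, and a doubling theorem involving right multiplication by $j$, all proved by computing correlations. The entries of his pairs are powers of $j$ that count changes of binary digit. Ours are close relatives: the $r$th entry in Lemma~\ref{lem:flat} is $j^{\gamma(r)}$, where $\gamma(r)$ is the number of ones in the reflected Gray code of $r$.

What we add is the observation that a single flat sequence and its mirror image can replace the pair. This makes $S$ symmetric by definition. Symmetry in turn makes Lemma~\ref{lem:test} available, so that perfection is proved without twisted autocorrelations or any crosscorrelation. It also gives the Williamson sequences and supplies a symmetric variant of \cite[Construction~7.3]{blake26}, whose existence is left open there.

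The recursion in Lemma~\ref{lem:flat} has classical roots. It is a quaternion form of the doubling of Golay~\cite{golay}, Shapiro~\cite{shapiro}, and Rudin~\cite{rudin}, whose description as a product in $SU(2)$ is well known (see Rodgers~\cite{rodgers}). Read as steps in the plane spanned by $1$ and $j$, our flat sequences trace the dragon curve studied by Davis and Knuth~\cite{davis}. Connections between such curves and Rudin--Shapiro sequences appear in the work of Mend\`es France and Tenenbaum~\cite{mendes}. Finally, assigning a different class of frequencies to each column of an array is the mechanism behind the Frank--Heimiller sequences~\cite{heimiller,frank}.

\section{Conclusion}

Symmetric perfect $Q_8$-sequences of all lengths $2^t$ follow from the Fourier test of Lemma~\ref{lem:test}, the identity $|1+jz^m|^2=2$ on the unit circle, and the evaluation in Theorem~\ref{thm:step}. The same sequences have array orthogonality, contain palindromic odd perfect sequences, and multiply the length of any odd-length Williamson sequences by $2^t$.

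Theorem~\ref{thm:step} does not require $n$ to be a power of two, and the proof of Corollary~\ref{cor:golay} turns any flat $Q_8$-sequence of length $n$ into a palindromic odd perfect $Q_8$-sequence of length $4n$. Determining the lengths in which flat $Q_8$-sequences exist is therefore a natural next problem.

\end{document}
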